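\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cc}{\operatorname{cc}}
\newcommand{\capa}{\operatorname{cap}}

\title[Induced cycles in odd graphs and clique coverings]{Long induced cycles in odd graphs and clique coverings of complements of paths, cycles and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w(s)$ be Kohayakawa's function, the largest number of $s$-sets on an induced path in the disjointness graph between the $s$-subsets and the $(s-1)$-subsets of $[2s]$. We prove that $w(s)\ge\frac1{32}\binom{2s}{s}$ for $s\ge5$. This is optimal up to the constant and improves a recent bound of Ning by a factor of order $s^2$. The same construction gives induced cycles through a $\frac1{16}+o(1)$ fraction of the vertices of $KG(2r+1,r)$, and shows that both $\cc(\overline{P_n})$ and $\cc(\overline{C_n})$ equal
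\[
 \log_2n+\frac12\log_2\log_2n+O(1).
\]
This answers two questions of Ning. By a different argument, we extend the formula to all bipartite graphs of bounded degree and bounded treewidth without isolated vertices. We also prove $\cc(\overline F)\le\log_2n+O(\log_2\log_2n)$ for every $n$-vertex forest $F$, which settles a conjecture of Cavers (2005).
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. The \emph{clique covering number} $\cc(G)$ is the smallest number of cliques of $G$ that together contain all its edges. As usual, $\overline G$ is the complement of $G$, $P_n$ and $C_n$ are the $n$-vertex path and cycle, and $[r]=\{1,\ldots,r\}$. We abbreviate
\[
 \mu(r)=\binom r{\lfloor r/2\rfloor},\qquad L(n)=\log_2n+\frac12\log_2\log_2n .
\]

A \emph{representation} of $G$ on a set $U$ is a family $(A_v)_{v\in V(G)}$ of subsets of $U$ such that distinct vertices $u,v$ are adjacent exactly when $A_u\cap A_v=\varnothing$. By a theorem of Erd\H os, Goodman, and P\'osa~\cite{EGP}, $\cc(\overline G)$ is the least size of such a set $U$. The Kneser graph $KG(r,k)$ is the disjointness graph of the $k$-subsets of $[r]$, so each of its induced subgraphs has a representation on $[r]$.

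De Caen, Gregory, and Pullman~\cite{dCGP} placed $\cc(\overline{P_n})$ and $\cc(\overline{C_n})$ between $L(n)-O(1)$ and $2\log_2n+O(1)$, and conjectured that both are $(1+o(1))\log_2n$. Induced paths in Kneser graphs, found by Alles and Poljak~\cite{AP} and by Kohayakawa~\cite{Koh}, lowered the coefficient $2$ to $1.695$ and then to $1.459$.

Kohayakawa's method rests on the bipartite graph $G_s$ in which an $s$-subset and an $(s-1)$-subset of $[2s]$ are joined when they are disjoint. Write $w(s)$ for the largest number of $s$-sets that an induced path of $G_s$ can contain. Ning~\cite{Ning} recently proved Kohayakawa's conjecture $\sup_sw(s)^{1/s}=4$, and with it the conjecture of de Caen, Gregory, and Pullman. His bounds, the best previous ones that we know of, are
\[
 w(s)\ge\frac{4^s}{2048s^{5/2}}\quad(s\ge6),\qquad
 \cc(\overline{P_n}),\ \cc(\overline{C_n})\le\log_2n+\frac52\log_2\log_2n+O(1).
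\]
He asked whether $w(k+C)\ge\binom{2k}k$ for some constant $C$ and all large $k$. He also asked whether the second-order terms of the two covering numbers have a limiting coefficient, and if so, what it is. We answer both questions.

\begin{theorem}\label{thm:w}
For every $s\ge5$,
\[
 w(s)\ge2\binom{2s-6}{s-3}-4\ge\frac1{32}\binom{2s}s .
\]
Moreover, $w(s)\le(\frac12+o(1))\binom{2s}s$. Hence $w(s)=\Theta(4^s/\sqrt s)$.
\end{theorem}

In particular, $w(k+3)\ge\binom{2k}k$ for every $k\ge2$.

\begin{theorem}\label{thm:paths}
For all sufficiently large $n$,
\[
 L(n)+1<\cc(\overline{P_n})<L(n)+6
 \quad\text{and}\quad
 L(n)+1<\cc(\overline{C_n})<L(n)+8 .
\]
\end{theorem}

The construction also shows that the \emph{odd graph} $KG(2r+1,r)$ has an induced cycle through a constant fraction of its vertices (Corollary~\ref{cor:odd}). The corresponding statement for hypercubes is Evdokimov's snake-in-the-box theorem~\cite{Evd}; see~\cite{Taylor} for recent work on that problem.

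Paths are a special case of a question about forests. Gregory and Pullman~\cite{GP} determined the covering number for the complement of a matching with $m$ edges; it is $L(m)+O(1)$. Alon~\cite{Alon} proved $\cc(\overline G)=O(\Delta^2\log n)$ for $n$-vertex graphs of maximum degree $\Delta\ge1$. For large $n$-vertex forests $F$, Cavers~\cite{Cavers} obtained $\cc(\overline F)\le10.3\log_2n$ and proposed the following; see also~\cite[Section~1]{Ning}.

\begin{conjecture}[Cavers~\cite{Cavers}]\label{conj:cavers}
Every $n$-vertex forest $F$ satisfies $\cc(\overline F)\le(1+o(1))\log_2n$.
\end{conjecture}

Forests are bipartite and have treewidth at most one, so our last theorem proves this conjecture.

\begin{theorem}\label{thm:tw}
Fix positive integers $t$ and $\Delta$. Let $G$ be a bipartite graph with $n\ge4$ vertices and treewidth at most $t$.
\begin{enumerate}[label=\textup{(\alph*)}]
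\item We have $\cc(\overline G)\le\log_2n+O_t(\log_2\log_2n)$.
\item If $G$ has maximum degree at most $\Delta$, then $\cc(\overline G)\le L(n)+O_{t,\Delta}(1)$. If also $G$ has no isolated vertex, then $\cc(\overline G)=L(n)+O_{t,\Delta}(1)$.
\end{enumerate}
\end{theorem}

Bipartiteness cannot be dropped from either part, and for $t\ge2$ the degree bound cannot be dropped from~(b).

Section~\ref{sec:prelim} collects the standard facts that we need. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:w}. In Section~\ref{sec:consequences} we treat odd graphs and prove Theorem~\ref{thm:paths}. Theorem~\ref{thm:tw} is proved in Section~\ref{sec:forests}, independently of the construction. Section~\ref{sec:remarks} discusses its hypotheses and the problems that remain open.

\section{Preliminaries}\label{sec:prelim}

We identify subsets of $[m]$ with binary words of length $m$. For words on the same positions, $a\le b$ means coordinatewise inequality. Stirling's formula gives
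\begin{equation}\label{eq:stirling}
 \log_2\mu(r)=r-\tfrac12\log_2r-\kappa+o(1),\qquad\kappa=\tfrac12\log_2(\pi/2)=0.325\ldots.
\end{equation}

\begin{proposition}[Erd\H os--Goodman--P\'osa~\cite{EGP}]\label{prop:egp}
A graph $G$ has a representation on $[r]$ if and only if $\cc(\overline G)\le r$.
\end{proposition}

Thus $\cc(\overline G)$ does not increase when $G$ is replaced by an induced subgraph. We also have, as in~\cite{dCGP},
\begin{equation}\label{eq:cycle}
 \cc(\overline{P_{n-1}})\le\cc(\overline{C_n})\le\cc(\overline{P_{n-1}})+2 .
\end{equation}
For the second inequality, take a representation of $P_{n-1}$ and two new elements. Add them alternately to the sets of the inner vertices, and represent the new vertex by the set of both.

We use two properties of treewidth, a parameter that does not increase on taking subgraphs.

\begin{lemma}[see Robertson--Seymour~\cite{RS}]\label{lem:tw}
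Let $G$ have $m$ vertices and treewidth at most $t$. Then one can delete at most $t+1$ vertices so that every remaining component has at most $m/2$ vertices. Also, $V(G)$ can be ordered so that each vertex has at most $t$ earlier neighbors.
\end{lemma}

\section{The order of Kohayakawa's function}\label{sec:construction}

Let $W=\{p_c:c\in\mathbb Z_3\}\cup\{q_i:i\in\mathbb Z_3\}$ consist of six new elements. Theorem~\ref{thm:w} will follow from the next statement, whose indices are read modulo $M$.

\begin{theorem}\label{thm:sequence}
Let $1\le k\le m-2$ and $M=4\binom{m-1}k-4$. There are distinct $(k+4)$-subsets $A_1,\ldots,A_M$ of $[m]\cup W$ such that, for every $i$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A_i$ contains exactly two of $p_0,p_1,p_2$ and exactly two of $q_0,q_1,q_2$;
\item $D_i=A_i\cup A_{i+1}$ has $k+5$ elements;
\item the only members of the sequence contained in $D_i$ are $A_i$ and $A_{i+1}$.
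\end{enumerate}
\end{theorem}

Conditions (ii) and (iii) are Ning's criterion for an induced path~\cite[Lemma~3.2]{Ning}. We also borrow his idea of recording colors on additional elements. He starts from an arbitrary Hamilton path of a Johnson graph and uses about $4k$ colors. We instead walk around an explicit tree for which three colors suffice.

Let $\mathcal V$ be the set of words of length $m$ with $k$ ones that have the form
\[
 B=1^a0^b1u,\qquad a\ge0,\quad b\ge2,
\]
where $u$ is an arbitrary, possibly empty, word. Note that $B$ determines $a$, $b$ and $u$. Deleting the first zero is a bijection from $\mathcal V$ to the words of length $m-1$ with $k$ ones other than $1^k0^{m-1-k}$. Hence
\begin{equation}\label{eq:size}
 |\mathcal V|=\binom{m-1}k-1 .
\end{equation}

Only $B_0=1^{k-1}0^{m-k}1$ has $u$ empty. Give every other word of $\mathcal V$ a \emph{parent} by the rules
\[
 1^a0^b10u\ \longmapsto\ 1^a0^{b+1}1u,\qquad
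 1^a0^b11u\ \longmapsto\ 1^{a+1}0^b1u .
\]
The parent lies in $\mathcal V$ and has a shorter final part, so $\mathcal V$ becomes a tree with root $B_0$. The children of $B=1^a0^b1u$ are $1^a0^{b-1}10u$, if $b\ge3$, and $1^{a-1}0^b11u$, if $a\ge1$. We call $B$ together with its children the \emph{family} of $B$. Every member of this family is contained in the $(k+1)$-set
\[
 B^+=1^a0^{b-1}11u .
\]

Color $B$ with $c(B)=a-b\in\mathbb Z_3$. Let $c^*(B)$ be the color of the parent of $B$, and put $c^*(B_0)=c(B_0)+1$. The two rules show that $c^*(B)\ne c(B)$ for every $B$.

\begin{lemma}\label{lem:color}
Let $B,B'\in\mathcal V$. If $B'\subseteq B^+$ and $c(B)\in\{c(B'),c^*(B')\}$, then $B'$ belongs to the family of $B$.
\end{lemma}

\begin{proof}
The word $B'$ arises from $B^+=1^a0^{b-1}11u$ by changing a single $1$ to $0$. The change cannot be in the first $a-1$ positions, since the first run of zeros of $B'$ would then have length one. A change in position $a$ gives a child of $B$. Changing the first letter of the displayed pair $11$ gives $B$. Changing the second gives $1^a0^{b-1}10u$, which is a child of $B$ whenever it lies in $\mathcal V$.

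In the remaining case $B'=1^a0^{b-1}11u'$, where $b\ge3$ because $B'\in\mathcal V$. Its parent is $1^{a+1}0^{b-1}1u'$. Thus $c(B')=c(B)+1$ and $c^*(B')=c(B)+2$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Starting at the root, we give each $B\in\mathcal V$ an ordered pair $(i_B,j_B)$ of distinct \emph{labels} from $\mathbb Z_3$. The root gets $(0,1)$. If $B$ has one child, that child gets $(i_B,j_B)$. If $B$ has two children $B_1,B_2$, they get $(i_B,\ell)$ and $(\ell,j_B)$, respectively, where $\ell$ is the third element of $\mathbb Z_3$. In every family, each label occurs on at most two words.

Write
\[
 [B;c,i]=B\cup\bigl(W\setminus\{p_c,q_i\}\bigr).
\]
Our sets are the $[B;c,i]$ with $B\in\mathcal V$, $c\in\{c(B),c^*(B)\}$ and $i\in\{i_B,j_B\}$. They are distinct and satisfy (i). By~\eqref{eq:size}, there are $M$ of them.

To order them, define $\Pi(B)$ recursively as the sequence
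\[
 [B;c^*(B),i_B],\ [B;c(B),i_B],\ \Pi(B_1),\ldots,\Pi(B_e),\ [B;c(B),j_B],\ [B;c^*(B),j_B],
\]
where $B_1,\ldots,B_e$ are the children of $B$, in the order used above, and $0\le e\le2$. Read $\Pi(B_0)$ cyclically. Every set occurs once. A child $B'$ of $B$ has $c^*(B')=c(B)$, so the choice of labels leaves only two kinds of consecutive pairs.

In a pair of the first kind, the two sets have the same word $B$ and differ only in the color or only in the label. Their union consists of $B$ and five elements of $W$, so (ii) holds. A member of the sequence inside this union has the word $B$. It also omits the sixth element of $W$, which fixes either its color or its label. Exactly two of the four sets with word $B$ qualify, so (iii) holds.

A pair of the second kind has the form $[B';c(B),i]$, $[B'';c(B),i]$, where $B'$ and $B''$ are distinct members of the family of $B$. Its union is
\[
 B^+\cup\bigl(W\setminus\{p_{c(B)},q_i\}\bigr),
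\]
which gives (ii). A member of the sequence inside this union has color $c(B)$ and label $i$, and its word is contained in $B^+$. By Lemma~\ref{lem:color}, that word lies in the family of $B$. The only words of this family with label $i$ are $B'$ and $B''$. This proves (iii).
\end{proof}

From now on, let $E_i$ be the complement of $D_i$ in $[m]\cup W$. Condition (iii) says that
\begin{equation}\label{eq:AE}
 A_j\cap E_i=\varnothing\quad\Longleftrightarrow\quad j\in\{i,i+1\}.
\end{equation}
Since $M\ge4$, the sets $E_i$ are therefore distinct.

\begin{proof}[Proof of Theorem~\ref{thm:w}]
Take $m=2s-6$ and $k=s-4$. The ground set has $2s$ elements, $|A_i|=s$, and $|E_i|=s-1$. By~\eqref{eq:AE}, the sets $A_1,E_1,\ldots,A_M,E_M$ form an induced cycle in $G_s$. Removing $E_M$ gives
\[
 w(s)\ge M=4\binom{2s-7}{s-4}-4=2\binom{2s-6}{s-3}-4 .
\]
Since $\binom{2j}j=4(1-\frac1{2j})\binom{2j-2}{j-1}$, we have
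\[
 \frac1{32}\binom{2s}s\le\Bigl(2-\frac1s\Bigr)\binom{2s-6}{s-3}.
\]
For $s\ge7$ this is at most $M$, because $\binom{2s-6}{s-3}\ge4s$. For $s=5$ and $s=6$, the required inequalities are $252/32\le8$ and $924/32\le36$.

For the upper bound, take an induced path with $w=w(s)$ sets of size $s$. Each of them has at least $s-2$ neighbors off the path. The path contains at least $w-1$ sets of size $s-1$, and every $(s-1)$-set has degree $s+1$. Therefore
\[
 (s-2)w\le(s+1)\left(\binom{2s}{s-1}-w+1\right),
\]
that is, $(2s-1)w\le s\binom{2s}s+s+1$.
\end{proof}

\section{Consequences for odd graphs and clique coverings}\label{sec:consequences}

Condition (i) of Theorem~\ref{thm:sequence} lets us pass to odd graphs directly, without Kohayakawa's recursion.

\begin{corollary}\label{cor:odd}
As $r\to\infty$, some cycle of length $(\frac1{16}+o(1))\mu(r)$ has a representation on $[r]$. Moreover, for every $r\ge5$, the graph $KG(2r+1,r)$ has an induced cycle of length
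\[
 8\binom{2r-6}{r-4}-8=\Bigl(\frac1{16}+o(1)\Bigr)\binom{2r+1}r .
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sequence} with $m\ge5$ and $k=\lfloor(m-3)/2\rfloor$. By (i), any two sets $A_i,A_j$ share at least two elements. Hence $|D_i\cap D_j|\ge2$, and
\[
 |D_i\cup D_j|\le2k+8<m+6 .
\]
So $E_i\cap E_j\ne\varnothing$. Together with~\eqref{eq:AE}, this shows that $A_1,E_1,\ldots,A_M,E_M$ represent $C_{2M}$ on $m+6$ elements, where
\[
 2M=8\binom{m-1}k-8=\Bigl(\frac8{2^7}+o(1)\Bigr)\mu(m+6).
\]
If $m=2r-5$, then $k=r-4$ and all these sets have $r$ elements. They are distinct, since $|A_i\cap W|=4$ and $|E_i\cap W|\le2$.
\end{proof}

The next bound is a variant of the random-order proof of Sperner's theorem~\cite{Lubell}. It applies to all representations, and it shows that Corollary~\ref{cor:odd} is within a factor $8+o(1)$ of optimal.

\begin{proposition}\label{prop:lower}
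If $P_n$ has a representation on $[r]$, then $n\le(\frac12+o(1))\mu(r)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
We may assume $n\ge4$. Let $S_1,\ldots,S_n$ be the representing sets in path order. They are nonempty, as every vertex has a nonneighbor. For $2\le i\le n-2$, choose $z_i\in S_{i-1}\cap S_{i+2}$. Then $z_i\notin S_i\cup S_{i+1}$.

Order $[r]$ uniformly at random, and write $S<T$ if all of $S$ precedes all of $T$. Let $F_i$ be the event that either $S_i<S_{i+1}$ holds and $S_i<\{z_i\}$ fails, or $S_{i+1}<S_i$ holds and $\{z_i\}<S_i$ fails. With $a=|S_i|$ and $b=|S_{i+1}|$, we have $a+b+1\le r$ and
\[
 \Pr(F_i)=\frac{2a}{a+b+1}\binom{a+b}a^{-1}
 =\frac{2a}{a+1}\binom{a+b+1}{a+1}^{-1}
 \ge\frac{2-o(1)}{\mu(r)} .
\]
The last step is clear for $a\ge r/4$. For smaller $a$, use $\binom r{a+1}\le\mu(r)/2$, which holds for large $r$.

It suffices to show that these $n-3$ events are pairwise disjoint. Suppose that $F_i$ and $F_j$ occur, where $i<j$. Write $\{i,i+1\}=\{u,v\}$ and $\{j,j+1\}=\{u',v'\}$ so that $S_u<S_v$ and $S_{u'}<S_{v'}$. Comparing the last elements of $S_u$ and $S_{u'}$ gives $S_u<S_{v'}$ or $S_{u'}<S_v$. The two sets in this third relation are disjoint, so their indices are adjacent.

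The three relations thus sit on the edges of a connected subgraph of $P_n$, and $u\equiv u'\pmod2$. This subgraph contains the edges $\{j-1,j\}$ and $\{j,j+1\}$. By parity, $S_{j-1}$ and $S_{j+1}$ lie on the same side of $S_j$. Since $z_j\in S_{j-1}$, this contradicts $F_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $n$ be large. For $r=\lceil L(n)+4.5\rceil$, equation~\eqref{eq:stirling} gives $\mu(r)/16>1.1n$. By Corollary~\ref{cor:odd}, a cycle of length greater than $n$ has a representation on $[r]$, and hence so does $P_n$. Thus $\cc(\overline{P_n})<L(n)+6$.

For $r=\lfloor L(n)+1\rfloor$, equation~\eqref{eq:stirling} gives $\mu(r)/2<0.9n$. By Proposition~\ref{prop:lower}, $P_{n-1}$ has no representation on $[r]$. Thus $\cc(\overline{P_n})\ge\cc(\overline{P_{n-1}})>L(n)+1$. The bounds for cycles follow from~\eqref{eq:cycle}.
\end{proof}

\section{Forests and graphs of bounded treewidth}\label{sec:forests}

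\subsection{An embedding lemma}

We place the vertices of a graph in a binary tree by repeated separation, forcing neighbors of a placed vertex to be placed soon after it. This idea goes back to Bhatt, Chung, Leighton, and Rosenberg~\cite{BCLR}. Related decompositions underlie adjacency labelings for trees and for bounded treewidth~\cite{Chung,GL}. Here the host tree is unbalanced, and adjacency must ultimately be decided by disjointness alone.

\begin{lemma}\label{lem:split}
Let $G$ have $m\ge1$ vertices and treewidth at most $t$. Suppose that its vertices have positive weights with sum at most $\alpha+\beta$, where $\alpha,\beta\ge0$. Then one can delete at most $(t+1)(\log_2m+1)$ vertices and divide the rest into two parts, of weights at most $\alpha$ and $\beta$, with no edge between them.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=1$, delete the vertex. Otherwise delete the set given by Lemma~\ref{lem:tw}, and put the components into the first part one by one while they fit. If all fit, we are done. If $K$ is the first that does not, put all later components into the second part. Let $\alpha'$ and $\beta'$ be the unused capacities. The weight of $K$ exceeds $\alpha'\ge0$ and is at most $\alpha'+\beta'$, so $\beta'>0$. Apply the induction hypothesis to $K$, which has at most $m/2$ vertices.
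\end{proof}

Let $r$ be even, and let $\mathcal W$ be a set of words of length $r$ with $r/2$ ones. A \emph{node of height $h$} is the restriction of a word in $\mathcal W$ to the positions $h+1,\ldots,r$. Its \emph{children} are the one or two nodes of height $h-1$ that extend it. The \emph{root} is the empty word, of height $r$.

A node of height $h$ has between $r/2-h$ and $r/2$ ones. Since $\mu(r-h)\mu(h)\le\mu(r)$ and $\mu(h)\ge2^h/(h+1)$, the number of nodes of height $h$ is at most
\begin{equation}\label{eq:nodes}
 (h+1)\mu(r-h)\le(h+1)^22^{-h}\mu(r).
\end{equation}

\begin{lemma}\label{lem:embed}
Let $t,d\ge1$, and let $h_0$ be a sufficiently large integer in terms of $t$ and $d$. Suppose that $r\ge h_0$ and $|\mathcal W|\ge\mu(r)/2$. Let $G$ have treewidth at most $t$ and at most $2^{-h_0}\mu(r)$ vertices. For each vertex $v$, let $N^+(v)$ be a set of at most $d$ neighbors of $v$. Then each vertex $v$ can be assigned a node $\nu(v)$, of height $h(v)\ge h_0$, so that
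\begin{enumerate}[label=\textup{(\roman*)}]
\item the nodes of adjacent vertices agree on their common positions;
\item $h(u)\ge h(v)-d$ whenever $u\in N^+(v)$;
\item each node of height $h$ is assigned to at most $h^7$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega(h)=2^h/h^6$ and $\varepsilon(h)=2^h/h^4$. For $h\ge h_0$, the function $\omega$ is increasing and at least $1$. Also,
\begin{equation}\label{eq:omega}
 d\,\omega(h-d)\le2^{1-d}d\,\omega(h)\le\omega(h)\qquad(h-d\ge h_0).
\end{equation}
For a node $\nu$ of height $h_0$, let $\capa(\nu)$ be the number of words in $\mathcal W$ that extend it. For a node of height $h>h_0$, put
\[
 \capa(\nu)=\sum_{\nu'\text{ child of }\nu}\bigl(\capa(\nu')-\varepsilon(h-1)\bigr).
\]
Then $\capa(\nu)\le2^h$. By~\eqref{eq:nodes}, the capacity of the root is at least
\[
 |\mathcal W|-\mu(r)\sum_{h\ge h_0}\frac{(h+1)^2}{h^4}\ge\frac{\mu(r)}4 .
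\]

We process the nodes from the root downward. Each unplaced vertex has a \emph{deadline} $\delta$, initially $h_0$, and its \emph{weight} is $\omega(\delta)$. We maintain the following invariant: if a node $\nu$ of height $h$ receives a nonempty set $U$ of unplaced vertices, then their deadlines are at most $h$ and their total weight is at most $\capa(\nu)$. The root receives $V(G)$, whose weight is at most $\mu(r)/h_0^6$.

To \emph{place} $v\in U$ at $\nu$, set $\nu(v)=\nu$, remove $v$ from $U$, and replace the deadline $\delta$ of each unplaced member of $N^+(v)$ by $\max\{\delta,h-d\}$. By~\eqref{eq:omega}, these replacements add weight at most $\omega(h)$.

At $\nu$, first place all vertices of $U$ with deadline $h$. There are at most $2^h/\omega(h)=h^6$ of them, and placing them does not increase the weight of $U$. If $h=h_0$, no vertex of $U$ remains.

If vertices remain, apply Lemma~\ref{lem:split} to $G[U]$. For $\alpha$ and $\beta$ take the numbers $\max\{0,\capa(\nu')-\varepsilon(h-1)\}$ for the children $\nu'$, with $0$ for a missing child. A part with bound $0$ is empty. Since $|U|\le2^h$, at most $(t+1)(h+1)$ vertices are deleted. Place them at $\nu$. This adds weight at most
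\[
 (t+1)(h+1)\omega(h)\le\varepsilon(h-1).
\]
Pass each part to its child. All remaining deadlines are below $h$, so the invariant is preserved.

Two adjacent vertices travel together until one of them is placed, which gives (i). Every vertex is placed at a height no smaller than its deadline, which gives (ii). Finally, $h^6+(t+1)(h+1)\le h^7$ gives (iii).
\end{proof}

\subsection{Testing adjacency}

Keep the notation of Lemma~\ref{lem:embed}. Suppose that $G$ is bipartite with classes $X$ and $Y$, and that every edge $uv$ satisfies $u\in N^+(v)$ or $v\in N^+(u)$. Below, $x$ always denotes a vertex of $X$ and $y$ a vertex of $Y$.

The \emph{type} $\tau(v)$ consists of the height $h(v)$, the number of ones in $\nu(v)$, the first $d$ letters of $\nu(v)$ (all of them if there are fewer), and an index in $[h(v)^7]$. We choose the indices so that vertices at the same node have different ones. For $H\ge h_0$, the number of types of height at most $H$ is at most $H(H+1)2^dH^7\le H^{10}$. Say that $x$ and $y$ \emph{match} if
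\[
 \tau(y)\in\tau(N^+(x))\quad\text{or}\quad\tau(x)\in\tau(N^+(y)).
\]

\begin{lemma}\label{lem:identify}
The vertices $x$ and $y$ are adjacent if and only if they match and $\nu(x)\le\nu(y)$ on the common positions of these two nodes.
\end{lemma}

\begin{proof}
Adjacent vertices clearly satisfy both conditions. Conversely, assume both, and suppose that $y'\in N^+(x)$ has the same type as $y$. Put $h=h(y)=h(y')$. Then $h(x)\le h+d$, so on the positions beyond $h+d$ we have $\nu(y')=\nu(x)\le\nu(y)$. On the positions $h+1,\ldots,h+d$, the nodes $\nu(y')$ and $\nu(y)$ agree because the types do. These nodes have equally many ones, so they are equal. The indices now give $y=y'$. The case $\tau(x)\in\tau(N^+(y))$ is the same with the inequality reversed.
\end{proof}

Matching can be tested on few coordinates. The proof is a random covering argument of the kind used by Alon~\cite{Alon}. Put $K=22(d+1)4^{d+1}$.

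\begin{lemma}\label{lem:register}
Let $H\ge h_0$, and let $V_H$ be the set of vertices $v$ such that all members of $\{v\}\cup N^+(v)$ have height at most $H$. There are words $\rho^H_v$, $v\in V_H$, of length $\ell=\lceil K\log_2H\rceil$ such that $x,y\in V_H$ match if and only if $\rho^H_x\le\rho^H_y$.
\end{lemma}

\begin{proof}
Independently for each of the $\ell$ positions, choose two independent uniformly random sets $S,T$ of types. Give $x$ the letter $1$ exactly when $\tau(x)\in S$ and $\tau(N^+(x))\cap T=\varnothing$. Give $y$ the letter $0$ exactly when $\tau(y)\in T$ and $\tau(N^+(y))\cap S=\varnothing$.

If $x$ and $y$ match, these two events cannot both occur. Otherwise they both occur with probability at least $4^{-d-1}$. The word of $v$ depends only on its class and on $(\tau(v),\tau(N^+(v)))$, which takes at most $H^{11(d+1)}$ values. So some nonmatching pair satisfies $\rho^H_x\le\rho^H_y$ with probability at most $H^{22(d+1)}(1-4^{-d-1})^\ell<1$.
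\end{proof}

\subsection{The main estimates}

In both parts we construct words $a_v$, $v\in V(G)$, of a common length $R$ such that
\begin{equation}\label{eq:order}
 xy\in E(G)\quad\Longleftrightarrow\quad a_x\le a_y .
\end{equation}
This implies $\cc(\overline G)\le R+2$. Indeed, represent $x$ by the positions of the ones in $a_x$, and $y$ by the positions of the zeros in $a_y$. Then add one new element to all sets for $X$ and another to all sets for $Y$.

Once $h_0$ is fixed, we let $r\ge h_0$ be the least even integer with $\mu(r)\ge2^{h_0}n$. By~\eqref{eq:stirling}, $r=L(n)+O_{h_0}(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:tw}\textup{(a)}]
Let $d=t$, and let $N^+(v)$ be the set of earlier neighbors of $v$ in the order given by Lemma~\ref{lem:tw}. Apply Lemma~\ref{lem:embed} with $\mathcal W$ the set of all words with $r/2$ ones, and put
\[
 a_x=0^{h(x)}\,\nu(x)\,\rho^r_x,\qquad a_y=1^{h(y)}\,\nu(y)\,\rho^r_y .
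\]
Lemmas~\ref{lem:identify} and~\ref{lem:register} give~\eqref{eq:order} with $R=r+\lceil K\log_2r\rceil$.
\end{proof}

For part (b), we store the words $\rho^H_v$ inside the initial positions that $\nu(v)$ leaves free.

\begin{proof}[Proof of Theorem~\ref{thm:tw}\textup{(b)}]
Let $d=\Delta$, let $N^+(v)$ be the set of all neighbors of $v$, and take $h_0=2^{j_0}$ with $j_0$ large in terms of $t$ and $\Delta$. For the integers $j$ with $j_0\le j\le\log_2r$, choose pairwise disjoint sets of positions
\[
 I_j\subseteq(2^{j-5},2^{j-4}],\qquad J_j^0,J_j^1\subseteq(2^{j-3},2^{j-2}],
\]
with $|I_j|=K(j+2)$ and $|J_j^0|=|J_j^1|=j$. There is room, because each interval $(2^i,2^{i+1}]$ has to hold only $O_\Delta(i)$ positions.

Let $\mathcal W$ consist of the words with $r/2$ ones that are nonconstant on every $J_j^0$ and every $J_j^1$. A random word with $r/2$ ones is constant on a given $j$-set with probability at most $2^{1-j}$. Hence $|\mathcal W|\ge\mu(r)/2$, and Lemma~\ref{lem:embed} applies.

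Call $j(v)=\lfloor\log_2h(v)\rfloor$ the \emph{level} of $v$. The heights of adjacent vertices differ by at most $d\le h_0$, so their levels differ by at most one. Start from the words $0^{h(x)}\nu(x)$ and $1^{h(y)}\nu(y)$. For a vertex $v$ of level $j$, obtain $a_v$ by overwriting as follows.
\begin{itemize}
\item On each $I_i$ with $j\le i\le j+3$ that is defined, write $\rho^H_v$ with $H=2^{i+2}$. This word exists, since $v$ and its neighbors have height below $2^{j+2}$.
\item If $v\in X$, write ones on $J_j^1$. If $v\in Y$, write zeros on $J_j^0$.
\end{itemize}
Every overwritten position is at most $2^{j-1}$. It is therefore at most the height of $v$ and of each neighbor of $v$.

Let $x$ and $y$ be adjacent, and suppose that $a_x$ has $1$ and $a_y$ has $0$ in some position $p$. We cannot have $p>\max\{h(x),h(y)\}$, since the two nodes agree there. If $h(y)<p\le h(x)$, then $a_x$ has its original $0$ at $p$. If $h(x)<p\le h(y)$, then $a_y$ has its original $1$. So $p\le\min\{h(x),h(y)\}$, and both vertices have overwritten $p$. Then $p$ lies in a set $I_i$ used by both. This contradicts Lemma~\ref{lem:register}, because $x$ and $y$ match. Hence $a_x\le a_y$.

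Conversely, let $a_x\le a_y$. If $j(x)\ge j(y)+4$, then $h(y)<2^{j(x)-3}$, so $J^1_{j(x)}$ lies among the positions of $\nu(y)$. By the choice of $\mathcal W$, the word $a_y$ has a zero there, whereas $a_x$ has only ones. This is impossible. The set $J^0_{j(y)}$ rules out $j(y)\ge j(x)+4$ in the same way. So both vertices use $I_i$ for $i=\max\{j(x),j(y)\}$, and they match by Lemma~\ref{lem:register}. Lemma~\ref{lem:identify} now shows that they are adjacent.

Thus~\eqref{eq:order} holds with $R=r$, and $\cc(\overline G)\le L(n)+O_{t,\Delta}(1)$.

Finally, if $G$ has no isolated vertex, then it has at least $n/2$ edges. A greedy choice gives an induced matching with at least $n/(4\Delta^2)$ edges. The result of Gregory and Pullman~\cite{GP} for matchings yields $\cc(\overline G)\ge L(n)-O_\Delta(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:tw} fails without bipartiteness. In a representation of $n/3$ disjoint triangles on $[r]$, each triangle has a set of size at most $r/3$, and these sets are distinct. Hence $n/3\le\sum_{i\le r/3}\binom ri\le2^{0.92r}$, and $r>1.08\log_2n$ for large $n$.

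The degree bound in part (b) is necessary already for treewidth two. Let a \emph{book} consist of an edge $xy$ and $m\ge2$ internally disjoint paths $x\,y_i\,x_i\,y$. Let $G$ be the disjoint union of $m$ books, so that $n=m(2m+2)$, and take a representation of $G$ on $[r]$. Within one book, for $i\ne j$, an element of $A_{x_i}\cap A_{y_j}$ lies outside $A_x\cup A_y\cup A_{x_j}$. So the sets $A_{x_i}\setminus(A_x\cup A_y)$ form an antichain. By Sperner's theorem, $|A_x|+|A_y|\le r-\sigma$, where $\sigma$ is the least integer with $\mu(\sigma)\ge m$.

Bollob\'as's theorem~\cite{Bol} states that $\sum_i\binom{|S_i|+|T_i|}{|S_i|}^{-1}\le1$ whenever $S_i\cap T_j=\varnothing$ holds exactly for $i=j$. Applied to the $m$ pairs $(A_x,A_y)$, it gives $m\le\mu(r-\sigma)$. Therefore
\[
 \cc(\overline G)\ge2\sigma=\log_2n+\log_2\log_2n+O(1).
\]

Two problems remain open. First, Theorems~\ref{thm:paths} and~\ref{thm:tw} show that the maximum of $\cc(\overline F)$ over $n$-vertex forests is $\log_2n+\Theta(\log_2\log_2n)$. We have not determined whether it is $L(n)+O(1)$ when the degrees are unbounded. Second, we do not know whether $w(s)/\binom{2s}s$ converges. Its limit points lie between $1/32$ and $1/2$.

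\end{document}
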